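\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm,right=2.5cm,bottom=4cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\co}{co}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\title[Stability for the Krachun--Petrov inequality]{Sharp stability for the sum of a set\\ and its linear image}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Krachun and Petrov proved that $|A+TA|\ge \prod_i(1+|\lambda_i|)\,|A|$ for every compact set $A\subset\R^d$ and every linear map $T$ with eigenvalues $\lambda_1,\dots,\lambda_d$. We determine the equality cases and prove sharp stability for every invertible $T$: a set with small relative deficit $\delta$ fills all but a fraction $O(\delta)$ of a product of convex bodies, one for each modulus of an eigenvalue.

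The distance to the exact extremizers depends on the arguments of the eigenvalues. We show that its optimal exponent is $1$ or $1/2$ when these are rational multiples of $\pi$, and that for irrational rotations of planes it is the reciprocal of the irrationality exponent of the angle.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is an inequality of Krachun and Petrov \cite[Theorem~2]{KP1}. If $T$ is a linear map of $\R^d$ with complex eigenvalues $\lambda_1,\dots,\lambda_d$, then every compact set $A\subset\R^d$ satisfies
\begin{equation}\label{eq:KP}
|A+TA|\ge H(T)\,|A|,\qquad H(T):=\prod_{i=1}^d(1+|\lambda_i|).
\end{equation}
The constant is optimal, and for diagonalizable $T$ it is attained by products of intervals and discs. The inequality governs the growth of sums of dilates. On its basis, Krachun and Petrov conjectured the asymptotic minimum of $\#(A+\lambda A)/\#A$ over large finite sets, for $\lambda$ algebraic. They proved the conjecture for algebraic integers in \cite{KP2}, and Conlon and Lim \cite{CL2} proved it in general, extending \eqref{eq:KP} to more summands along the way. See also \cite{CL1}.

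Our aim is to describe the sets that attain, or nearly attain, equality in \eqref{eq:KP}. We assume throughout that $T$ is invertible. Let $\rho_1>\dots>\rho_m$ be the distinct moduli of its eigenvalues, and write
\[
\R^d=V_1\oplus\dots\oplus V_m,\qquad T|_{V_j}=\rho_jU_j,
\]
where $V_j$ is the invariant subspace belonging to the eigenvalues of modulus $\rho_j$. Let $\pi_j$ be the corresponding projection onto $V_j$. For a compact set of positive measure, put
\[
\delta(A):=\frac{|A+TA|}{H(T)|A|}-1,\qquad Q(A):=\co(\pi_1A)\times\dots\times\co(\pi_mA)\supset A,
\]
where $\co$ denotes the convex hull.

When $m=1$, \eqref{eq:KP} is the Brunn--Minkowski inequality for the pair $A,TA$, whose stability is well understood. Figalli, Maggi and Pratelli \cite{FMP} treated convex sets, and Christ \cite{Ch} and Figalli and Jerison \cite{FJ} obtained the first results for general sets. Sharp bounds were found by van Hintum, Spink and Tiba for homothetic sets \cite{HST2} and in the plane \cite{HST1}, and by Figalli, van Hintum and Tiba \cite{FHT1} in full generality. For the functional counterpart, the Pr\'ekopa--Leindler inequality, see \cite{BFR,FR} and the sharp theorem in \cite{FHT2}.

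When $m\ge2$, however, $H(T)$ is strictly larger than the Brunn--Minkowski constant $(1+|\det T|^{1/d})^d$. Even an exact extremizer of \eqref{eq:KP} then has a positive Brunn--Minkowski deficit, so these results do not identify it. As far as we know, neither a stability estimate nor a description of the equality cases has been available in this situation. Our first result gives both, for every $T$ and with the optimal rate.

\begin{theorem}\label{thm:main}
There are $\delta_0,C>0$, depending only on $|\lambda_1|,\dots,|\lambda_d|$, with the following property. Let $A\subset\R^d$ be compact, with $|A|>0$ and $\delta:=\delta(A)\le\delta_0$. Then
\begin{equation}\label{eq:main1}
|Q(A)\setminus A|\le C\delta\,|A|,
\end{equation}
and each factor $K_j=\co(\pi_jA)$ satisfies
\begin{equation}\label{eq:main2}
\min_{a\in V_j}|K_j\,\Delta\,(U_jK_j+a)|\le C\delta^{1/2}|K_j|.
\end{equation}
In particular, $\delta(A)=0$ if and only if $A=K_1\times\dots\times K_m$ for convex bodies $K_j\subset V_j$ such that each $U_jK_j$ is a translate of $K_j$. Such sets exist if and only if $T$ is diagonalizable over $\mathbb C$.
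\end{theorem}

Neither exponent can be improved in general, as we show in Section \ref{sec:examples}. Some bound on $\delta$ is needed in \eqref{eq:main1}, because adding one distant point to $A$ increases the deficit only by a bounded amount.

\begin{remark}
The proof is an induction on $m$, in which $A$ is cut into sections parallel to $V_1$. Krachun and Petrov obtain \eqref{eq:KP} by adding sections taken from one superlevel set of the section measure. We also add sections from two different levels, matched by a pair of monotone maps of an interval. Since $\rho_1\ne\rho_2$, this produces a gain of first order, and an integration by parts shows that the sections have nearly constant measure.

To see that the sections are nearly the same set, we apply the Brunn--Minkowski inequality once to a union and once to an intersection of two sections. This yields a recursion for the $L^1$ modulus of continuity of $A$, which becomes a contraction after a bounded number of iterations. Both steps lose only $O(\delta)$. They reduce the problem to the individual subspaces $V_j$, where \cite{FHT1} applies.
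\end{remark}

The bodies $K_j$ in Theorem \ref{thm:main} are only approximately invariant. For diagonalizable $T$ one may therefore also ask about the distance to the exact extremizers,
\[
\alpha(A):=\inf\Big\{\frac{|A\,\Delta\, K|}{|A|}\colon \delta(K)=0\Big\}.
\]
Call $\gamma>0$ \emph{admissible} if there is $C=C(T,\gamma)$ such that $\alpha(A)\le C\delta(A)^\gamma$ for all compact sets $A$ of positive measure.

\begin{theorem}\label{thm:exponent}
Let $T$ be diagonalizable over $\mathbb C$.
\begin{enumerate}
\item[(i)] If for every $j$ either $\dim V_j=1$ or $U_j$ is the identity, then the largest admissible exponent is $1$.
\item[(ii)] In all other cases, no exponent larger than $1/2$ is admissible. The exponent $1/2$ is admissible if all the numbers $\lambda_i/|\lambda_i|$ are roots of unity.
\item[(iii)] If all the $\lambda_i$ are algebraic, then some exponent is admissible.
\end{enumerate}
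\end{theorem}

Part (iii) covers the maps that arise from sums of algebraic dilates. It fails without an arithmetic hypothesis. Recall that the \emph{irrationality exponent} $\mu(\xi)\in[2,\infty]$ of an irrational number $\xi$ is the supremum of those $\nu$ for which $|\xi-p/q|<q^{-\nu}$ holds for infinitely many rationals $p/q$.

\begin{theorem}\label{thm:rotation}
Suppose that each $U_j$ either has finite order, or acts on a plane with eigenvalues $e^{\pm2\pi i\xi_j}$ and $\xi_j$ irrational. Assume that the second case occurs, and let $\mu$ be the largest of the numbers $\mu(\xi_j)$. Then every positive $\gamma<1/\mu$ is admissible, and no $\gamma>1/\mu$ is. In particular, no exponent is admissible if some $\xi_j$ is a Liouville number.
\end{theorem}

Theorems \ref{thm:exponent} and \ref{thm:rotation} determine the critical exponent whenever $T$ is diagonalizable and all the $V_j$ have dimension at most $2$, hence for almost every $T$. We do not determine it when some $U_j$ of infinite order acts in dimension $3$ or more.

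\section{Preliminaries}

\subsection{Notation}
We set
\[
n_j=\dim V_j,\qquad H_j=(1+\rho_j)^{n_j},\qquad s_j=\frac1{1+\rho_j},
\]
so that $H(T)=\prod_jH_j$ and $s_1<\dots<s_m$. Restrictions of $T$ to invariant subspaces are again denoted by $T$. Each $V_j$ carries a Lebesgue measure, and sums of these spaces carry the product measure. Our statements do not depend on how these measures are normalized, and we choose the normalization as convenient.

If $A\subset X\times Y$ is compact, we write $A_y=\{x\colon (x,y)\in A\}$ and $A^x=\{y\colon(x,y)\in A\}$. The function $y\mapsto|A_y|$ is upper semicontinuous, so $\{y\colon|A_y|\ge\tau\}$ is compact for $\tau>0$.

The letters $c,C$ denote positive constants which may change from line to line, and $p\lesssim q$ means $p\le Cq$. Until the end of Section \ref{sec:main}, these constants depend only on the $n_j$ and $\rho_j$, unless we say otherwise.

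\subsection{Monotone maps and a trace-type estimate}
The following estimate is the source of the linear gain. Its proof writes the effect of a monotone change of variables on a monotone function $\varphi$ as an integral against $|\mathrm d\varphi|$. Figalli and Ramos use this technique for the Pr\'ekopa--Leindler inequality in \cite[Proposition~2.2 and Section~4.1]{FR}.

\begin{proposition}\label{prop:trace}
Let $0<s<t<1$ and $I=(0,L)$. There are increasing, piecewise linear bijections $u,v$ of $I$, with slopes in $[1/2,3/2]$, such that
\[
u(\sigma)\le\sigma\le u(\sigma)^sv(\sigma)^{1-s}\le v(\sigma)\qquad\text{for all }\sigma\in I,
\]
and such that every bounded non-increasing $\varphi\colon I\to\R$ satisfies
\begin{equation}\label{eq:trace}
\int_I|\varphi-\varphi(L/2)|\le C(s,t)\int_I\big(t\,\varphi\circ u+(1-t)\,\varphi\circ v-\varphi\big).
\end{equation}
\end{proposition}

\begin{proof}
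Let $s'=(s+t)/2$ and $\ell(\sigma)=\min(\sigma,L-\sigma)$. For a small $\kappa=\kappa(s,t)\in(0,1/2)$, define
\[
u(\sigma)=\sigma-(1-s')\kappa\,\ell(\sigma),\qquad v(\sigma)=\sigma+s'\kappa\,\ell(\sigma).
\]
With $x=\kappa\ell(\sigma)/\sigma\in(0,\kappa]$, we have $\log(u^sv^{1-s}/\sigma)=(s'-s)x+O(x^2)$, which is non-negative for small $\kappa$. This gives the first assertions.

Let $|\mathrm d\varphi|$ be the measure $-\varphi'$. Up to an additive constant, $\varphi(\sigma)=|\mathrm d\varphi|((\sigma,L))$ almost everywhere. By Fubini's theorem, the integral on the right of \eqref{eq:trace} equals
\[
\int_I\Big(t\big(u^{-1}(r)-r\big)-(1-t)\big(r-v^{-1}(r)\big)\Big)\,|\mathrm d\varphi|(r).
\]
Since $\ell$ is $1$-Lipschitz, $\ell(u^{-1}(r))\ge\ell(r)/(1+\kappa)$ and $\ell(v^{-1}(r))\le\ell(r)/(1-\kappa)$. Hence, for small $\kappa$, the integrand is at least
\[
\kappa\,\ell(r)\Big(\frac{t(1-s')}{1+\kappa}-\frac{(1-t)s'}{1-\kappa}\Big)\ge\frac{\kappa(t-s')}{2}\,\ell(r).
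\]
A second use of Fubini's theorem gives $\int_I\ell\,|\mathrm d\varphi|=\int_I|\varphi-\varphi(L/2)|$.
\end{proof}

\subsection{The Brunn--Minkowski inequality in one subspace}
Since $|\det U_j|=1$, the Brunn--Minkowski and arithmetic-geometric mean inequalities give
\begin{equation}\label{eq:BM}
|E+TE'|\ge H_j\,|E|^{s_j}|E'|^{1-s_j}
\end{equation}
for all compact sets $E,E'\subset V_j$, empty or not.

We use the following stability results. For $n\ge1$ and $t\in(0,1)$ there are $\eta_0,C>0$ such that, if $E,E'\subset\R^n$ are compact, $|E|=|E'|>0$, and $W=tE+(1-t)E'$ satisfies $|W|\le(1+\eta)|E|$ with $0\le\eta\le\eta_0$, then
\begin{equation}\label{eq:FHT}
|\co E\setminus E|+|\co E'\setminus E'|\le C\eta|E|,\qquad \min_a|E\,\Delta\,(E'+a)|\le C\eta^{1/2}|E|.
\end{equation}
These are \cite[Theorems~1.4 and~1.5]{FHT1}. If $n=2$, then \cite[Theorem~1.3]{HST1} gives in addition
\begin{equation}\label{eq:HST}
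|\co W\setminus W|\le 2\big(|\co E\setminus E|+|\co E'\setminus E'|\big).
\end{equation}

\begin{proposition}\label{prop:block}
Let $Z\subset E\subset V_j$ be compact, with $|Z|>0$ and $|E+TZ|\le(1+\eta)H_j|Z|$, where $\eta$ is small enough. Then $K=\co E$ satisfies
\[
|K|\le(1+C\eta)|Z|,\qquad\min_a|K\,\Delta\,(U_jK+a)|\lesssim\eta^{1/2}|K|.
\]
If $n_j=2$, then $L=\co Z$ satisfies $|L+TL|\le(1+C\eta)H_j|L|$.
\end{proposition}

\begin{proof}
Shrink the interior of $K$ homothetically towards one of its points, and remove the resulting open set from $E$. For a suitable ratio in $[0,1)$, what remains is a compact set $E_0\subset E$ with $|E_0|=|Z|$. It contains $E\cap\partial K$, so $\co E_0=K$. Now apply \eqref{eq:FHT} to $E_0$ and $U_jZ$, with $t=s_j$. This gives the bound on $|K|$. Thus $E_0$ and $Z$ both fill $K$ up to measure $C\eta|K|$, and the second bound follows as well. If $n_j=2$, use \eqref{eq:HST} and the inclusion $L+TL\subset\co(E_0+TZ)$.
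\end{proof}

\subsection{Dense subsets of products}
For $m\ge2$, two different sets $B,B'$ of equal measure need not satisfy $|B+TB'|\ge H(T)|B|$. The level set argument of \cite{KP1} does give the following substitute.

\begin{proposition}\label{prop:product}
Let $E_j,E_j'\subset V_j$ be compact sets of positive measure. Let $B\subset\prod_jE_j$ and $B'\subset\prod_jE_j'$ be compact sets, occupying fractions $p$ and $p'$ of the measure of these products. Then
\[
|B+TB'|\ge(p+p'-1)\prod_{j=1}^mH_j|E_j|^{s_j}|E_j'|^{1-s_j}.
\]
\end{proposition}

\begin{proof}
Call $M_j$ the $j$-th factor in the product. For $m=1$ the claim follows from \eqref{eq:BM}, because $p^{s_1}(p')^{1-s_1}\ge\min(p,p')\ge p+p'-1$.

For $m\ge2$ and $0<\tau\le1$, let $D_\tau=\{y\colon|B_y|\ge\tau|E_1|\}$, and let $p_\tau$ be the fraction of $\prod_{j\ge2}E_j$ that it occupies. Then $\int_0^1p_\tau\dd\tau=p$. Define $D'_\tau$ and $p'_\tau$ in the same way. By \eqref{eq:BM}, the section of $B+TB'$ over any point of $D_\tau+TD_\tau'$ has measure at least $\tau M_1$. By induction,
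\[
|B+TB'|\ge M_1\int_0^1|D_\tau+TD'_\tau|\dd\tau\ge M_1\cdots M_m\int_0^1(p_\tau+p'_\tau-1)\dd\tau.\qedhere
\]
\end{proof}

\subsection{Convex bodies}
We refer to \cite{Sch} for standard facts of convex geometry. For a convex body $K\subset\R^n$, let $\|\cdot\|_K$ be the norm whose unit ball is $K-K$.

\begin{proposition}\label{prop:convex}
Let $K\subset\R^n$ be a convex body and $w\in\R^n$.
\begin{enumerate}
\item[(i)] We have $|K\cap(K-w)|\ge(1-n\|w\|_K)|K|$.
\item[(ii)] If $|\det U|=1$ and $|K\cap(UK+a)|\ge|K|/2$ for some $a$, then $\|Uw\|_K\le2n\|w\|_K$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may take $w\ne0$. Let $\Pi_K(w)$ be $|w|$ times the $(n-1)$-dimensional measure of the projection of $K$ onto $w^\perp$. The longest chord of $K$ parallel to $w$ has length $|w|/\|w\|_K$. Comparing the Steiner symmetral of $K$ with a cylinder and with a double cone, we get
\[
\|w\|_K|K|\le\Pi_K(w)\le n\|w\|_K|K|.
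\]
Part (i) follows, since $|K\setminus(K-w)|\le\Pi_K(w)$. For (ii), let $P=K\cap(UK+a)$. Then
\[
\|Uw\|_K\le\|Uw\|_P\le\frac{\Pi_P(Uw)}{|P|}\le\frac{2\,\Pi_{UK}(Uw)}{|UK|}\le2n\|Uw\|_{UK}=2n\|w\|_K.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We prove the following statement, which will also be used for Theorem \ref{thm:rotation}.

\begin{proposition}\label{prop:split}
Let $A$ be compact, with $|A|>0$ and $\delta=\delta(A)$ small enough. There are compact sets $Z_j\subset\pi_jA$ of positive measure such that
\[
|\pi_jA+TZ_j|\le(1+C\delta)H_j|Z_j|\quad\text{for all }j,\qquad\prod_j|Z_j|\le(1+C\delta)|A|.
\]
\end{proposition}

By Proposition \ref{prop:block}, this implies \eqref{eq:main1} and \eqref{eq:main2}. It also implies the rest of Theorem \ref{thm:main}. Indeed, if $\delta=0$, then the closed set $A$ has full measure in the convex body $Q(A)$, so the two coincide, and \eqref{eq:main2} shows that $U_jK_j$ is a translate of $K_j$. Conversely, for such a product, $K_j+TK_j$ is a translate of $(1+\rho_j)K_j$, so equality holds in \eqref{eq:KP}. Finally, if $U_jK_j$ is a translate of $K_j$, then $U_j$ preserves $K_j-K_j$ and its John ellipsoid, and is thus diagonalizable. In the other direction, a diagonalizable $U_j$ preserves an ellipsoid.

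We prove Proposition \ref{prop:split} by induction on $m$. For $m=1$, take $Z_1=A$. Let then $m\ge2$, and assume the proposition, and hence Theorem \ref{thm:main}, for all maps with $m-1$ moduli. In Parts I and II we find compact sets $E_j\subset V_j$ such that
\begin{equation}\label{eq:goal}
|A\,\Delta\,(E_1\times\dots\times E_m)|\lesssim\delta|A|.
\end{equation}
Replacing $T$ by $T^{-1}$ leaves $\delta(A)$ unchanged and only reverses the order of the $V_j$. Since $\rho_1>1$ or $\rho_m<1$, we may assume in the proof of \eqref{eq:goal} that $\rho_1>1$. In Parts I and II we write
\[
X=V_1,\quad Y=V_2\oplus\dots\oplus V_m,\quad H_Y=H_2\cdots H_m,\quad s=s_1,\quad t=s_2,\quad S=A+TA.
\]

\subsection{Part I: the measure of the sections}
Let
\[
f(y)=|A_y|,\qquad h(z)=|S_z|/H_1,
\]
and normalize the measures on $X$ and $Y$ so that $\max f=1$ and the projection of $A$ onto $Y$ has measure $1$. In particular $|A|\le1$. By \eqref{eq:BM},
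\begin{equation}\label{eq:PL}
h(y+Ty')\ge f(y)^sf(y')^{1-s}\qquad\text{for all }y,y'\in Y.
\end{equation}
For $\tau>0$, define
\[
B_\tau=\{f\ge\tau\},\qquad F(\tau)=|B_\tau|,\qquad G(\tau)=|\{h\ge\tau\}|/H_Y,\qquad e(\tau)=G(\tau)-F(\tau).
\]
The function $F$ is non-increasing, left-continuous, at most $1$, and zero on $(1,\infty)$. For a compact set $B\subset Y$, put $\mathcal E(B)=|B+TB|/H_Y-|B|$. By \eqref{eq:KP} in $Y$ and by \eqref{eq:PL},
\begin{equation}\label{eq:e}
0\le\mathcal E(B_\tau)\le e(\tau),\qquad\int_0^\infty e(\tau)\dd\tau=\delta|A|\le\delta.
\end{equation}

\vspace{2mm}
\noindent\textbf{Step 1. Sums of nested sets.}
The induction hypothesis allows us to add two different level sets.

\begin{lemma}\label{lem:nested}
Let $R\ge1$, and let $B'\subset B\subset Y$ be compact with $0<|B|\le R|B'|$. Then
\[
|B+TB'|/H_Y\ge|B|^t|B'|^{1-t}-CR\,\big(\mathcal E(B)+\mathcal E(B')\big).
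\]
\end{lemma}

\begin{proof}
Let $\eta=(\mathcal E(B)+\mathcal E(B'))/|B'|$. Since $|B|^t|B'|^{1-t}\le R|B'|$, it suffices to prove that
\[
|B+TB'|\ge(1-C\eta)H_Y|B|^t|B'|^{1-t},
\]
and we may assume that $\eta$ is small. By \eqref{eq:main1} in $Y$, the sets $B$ and $B'$ occupy fractions at least $1-C\eta$ of $Q(B)=\prod_{j\ge2}K_j$ and $Q(B')=\prod_{j\ge2}K_j'$. As $K_j'\subset K_j$ and $s_j\ge t$ for $j\ge2$,
\[
\prod_{j\ge2}|K_j|^{s_j}|K_j'|^{1-s_j}\ge\prod_{j\ge2}|K_j|^{t}|K_j'|^{1-t}\ge|B|^t|B'|^{1-t}.
\]
Proposition \ref{prop:product} now gives the claim.
\end{proof}

\noindent\textbf{Step 2. The distribution function is nearly constant.}
Fix $y_0$ with $f(y_0)=1$. Whenever $A_y$ is non-empty, $S_{y+Ty_0}$ contains a translate of $TA_{y_0}$. Hence $|S|\ge\rho_1^{n_1}$, and for $\delta\le1$ we obtain
\[
\int_0^1F=|A|\ge c_1:=\frac{\rho_1^{n_1}}{2H(T)}.
\]
Let $c_2=c_1/(8H_Y)$ and $\tau_*=\max\{\tau\colon F(\tau)\ge c_2\}$. Then $\tau_*\ge\int_0^{\tau_*}F\ge c_1-c_2\ge c_1/2$, and $c_2\le F\le1$ on $I=(0,\tau_*)$.

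Let $u,v\colon I\to I$ be the maps from Proposition \ref{prop:trace}. By \eqref{eq:PL}, we have $h\ge\sigma$ on $B_{u(\sigma)}+TB_{v(\sigma)}$. Lemma \ref{lem:nested} with $R=1/c_2$, together with \eqref{eq:e}, therefore gives
\[
F(u(\sigma))^tF(v(\sigma))^{1-t}\le F(\sigma)+C\big(e(\sigma)+e(u(\sigma))+e(v(\sigma))\big).
\]
Divide by $F(\sigma)\ge c_2$ and take logarithms. For $\varphi=\log F$ we find
\[
t\,\varphi\circ u+(1-t)\,\varphi\circ v-\varphi\lesssim e+e\circ u+e\circ v\qquad\text{on }I.
\]
The right-hand side has integral at most $5\delta$. Let $F_0=F(\tau_*/2)$. Since $F\le1$, we have $|F-F_0|\le|\varphi-\varphi(\tau_*/2)|$, and \eqref{eq:trace} yields
\begin{equation}\label{eq:F1}
\int_0^{\tau_*}|F-F_0|\lesssim\delta.
\end{equation}
In particular $F_0\ge c_1/2-C\delta\ge c_1/3$.

\vspace{2mm}
\noindent\textbf{Step 3. The top levels.}
Let $\tau_1=\max\{\tau\colon F(\tau)\ge c_1/4\}$, so that $c_1/4\le\tau_*/2\le\tau_1\le\tau_*$. On $(\tau_1,\tau_*)$ we have $F_0-F\ge c_1/12$, and so $\tau_*-\tau_1\lesssim\delta$ by \eqref{eq:F1}.

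By \eqref{eq:PL}, $h\ge\tau_1^s$ on $B_{\tau_1}+Ty_0$. Thus $G(\tau_1^s)\ge c_1/(4H_Y)=2c_2$, and $e(\sigma)\ge c_2$ whenever $\tau_*<\sigma<\tau_1^s$. By \eqref{eq:e}, $\tau_1^s-\tau_*\lesssim\delta$. Altogether,
\[
(1-s)\tau_1^s(1-\tau_1)\le\tau_1^s-\tau_1\lesssim\delta,
\]
so $1-\tau_*\le 1-\tau_1\lesssim\delta$. Hence \eqref{eq:F1} improves to $\int_0^1|F-F_0|\lesssim\delta$.

Choose $\tau_0\in[1/4,1/2]$ with $e(\tau_0)\le4\delta$, and let $B=B_{\tau_0}$. By monotonicity, $|F(\tau_0)-F_0|\le4\int_0^1|F-F_0|\lesssim\delta$. Therefore $|B|\ge c_1/4$, $\delta(B)\lesssim\delta$, and
\[
\int_Y|f-1_B|=\int_0^1|F-F(\tau_0)|\lesssim\delta.
\]
Apply Theorem \ref{thm:main} to $B$, and write $Q=Q(B)\subset Y$. Then $c\le|Q|\le C$ and
\begin{equation}\label{eq:partI}
\int_Y|f-1_Q|\lesssim\delta,\qquad\int_Y(h-1)_+=H_Y\int_1^\infty e\lesssim\delta.
\end{equation}
Moreover, by \eqref{eq:main2} for $B$ and Proposition \ref{prop:convex}(ii), the operator norm of $T$ on $(Y,\|\cdot\|_Q)$ is at most $2d\rho_2$.

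\subsection{Part II: the shape of the sections}
Write $\|\cdot\|=\|\cdot\|_Q$. For $w\in Y$, let
\[
Q_w=Q\cap(Q-w),\qquad\omega(w)=\frac1{|Q|}\int_{Q_w}|A_y\,\Delta\, A_{y+w}|\dd y.
\]
Fix constants $r$ and $\theta$ with $\max(1,\rho_2)<r<1/\theta<\rho_1$.

\vspace{2mm}
\noindent\textbf{Step 1. A recursion for $\omega$.}

\begin{lemma}\label{lem:recursion}
There is $c_0>0$ such that, if $\|w\|$, $\|Tw\|$ and $\omega(Tw)$ are all at most $c_0$, then
\[
\omega(w)\le\theta\,\omega(Tw)+C\delta.
\]
\end{lemma}

\begin{proof}
Take $y\in Q_{Tw}$ and $y'\in Q_w$, and put $z=y+Ty'$ and $\tilde z=z+Tw$. The point $\tilde z$ equals both $y+T(y'+w)$ and $(y+Tw)+Ty'$. Consequently,
\[
S_z\cup S_{\tilde z}\supset A_y+T(A_{y'}\cup A_{y'+w}),\qquad
S_z\cap S_{\tilde z}\supset(A_y\cap A_{y+Tw})+TA_{y'}.
\]
Adding the measures and using \eqref{eq:BM}, we get
\begin{equation}\label{eq:cupcap}
f(y)^s\,|A_{y'}\cup A_{y'+w}|^{1-s}+|A_y\cap A_{y+Tw}|^s\,f(y')^{1-s}\le h(z)+h(\tilde z).
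\end{equation}
Let
\[
p=p(y)=\tfrac12|A_y\,\Delta\, A_{y+Tw}|,\qquad q=q(y')=\tfrac12|A_{y'}\,\Delta\, A_{y'+w}|,
\]
both of which lie in $[0,1]$. Let $\eps=\eps(y,y')$ be the sum of $(h(z)-1)_+$, $(h(\tilde z)-1)_+$, and the values of $1-f$ at the four points $y$, $y+Tw$, $y'$, $y'+w$. The union in \eqref{eq:cupcap} has measure at least $1+q-\eps$, and the intersection has measure at least $1-p-\eps$. If $p,\eps\le1/4$, it follows that
\[
(1+q)^{1-s}\le2-(1-p)^s+C\eps\le1+sp+C(p^2+\eps).
\]
Since $s/(1-s)=1/\rho_1$, this gives
\begin{equation}\label{eq:pq}
q\le p/\rho_1+C_1(p^2+\eps).
\end{equation}
If we take $C_1\ge16$, then \eqref{eq:pq} also holds when $p>1/4$ or $\eps>1/4$.

By Proposition \ref{prop:convex}(i), both $Q_w$ and $Q_{Tw}$ have measure at least $(1-dc_0)|Q|\ge|Q|/2$. Let $\bar p$ and $\bar q$ be the means of $p$ and $q$, and let $\bar\eps(y)$ be the mean of $\eps(y,y')$ over $y'\in Q_w$. By \eqref{eq:partI} and Fubini's theorem, the mean of $\bar\eps$ over $Q_{Tw}$ is at most $C\delta$. We can thus fix $y\in Q_{Tw}$ with
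\[
p(y)+C_1\rho_1\bar\eps(y)\le\bar p+C\delta.
\]
For this $y$, averaging \eqref{eq:pq} over $y'$ gives
\[
\bar q\le\frac{\bar p+C\delta}{\rho_1}+C_1(\bar p+C\delta)^2\le\frac{\bar p}{\rho_1}+C(\bar p^{\,2}+\delta).
\]
Finally, $\omega(w)\le2\bar q$ and $2\bar p\le\omega(Tw)/(1-dc_0)$. As $\theta>1/\rho_1$, the lemma follows for small $c_0$.
\end{proof}

\noindent\textbf{Step 2. Iteration.}
On $(Y,\|\cdot\|)$ we have
\begin{equation}\label{eq:powers}
\|T^k\|\le C_2r^k\qquad\text{for all }k\ge0.
\end{equation}
Indeed, by John's theorem the norm is within a factor $\sqrt d$ of a Euclidean one. Since $\|T\|\le2d\rho_2$ and the spectral radius of $T$ on $Y$ is $\rho_2<r$, Cramer's rule bounds the resolvent on the circle of radius $r$. Cauchy's formula then gives \eqref{eq:powers}. As $\theta r<1$, we can fix $k$ such that $N=\lceil C_2r^k\rceil$ satisfies $\theta^kN\le1/2$.

Let $M(\lambda)=\sup\{\omega(w)\colon\|w\|\le\lambda\}$. If $l$ is a positive integer and $y\in Q_{lw}$, then $y+iw\in Q_w$ for $0\le i<l$, by convexity. The triangle inequality therefore shows that $\omega(lw)\le l\,\omega(w)$, and so
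\begin{equation}\label{eq:subadd}
M(l\lambda)\le l\,M(\lambda).
\end{equation}
Also, $M(\lambda)\to0$ as $\lambda\to0$, because translations of $1_A$ are continuous in $L^1$.

Suppose that $\lambda\le\lambda_0:=c_0/N$ and $M(\lambda)\le\lambda_0$. If $\|w\|\le\lambda$ and $0\le i\le k$, then $\|T^iw\|\le N\lambda\le c_0$ and $\omega(T^iw)\le NM(\lambda)\le c_0$. Applying Lemma \ref{lem:recursion} $k$ times, we obtain
\[
\omega(w)\le\theta^k\omega(T^kw)+C\delta\le\tfrac12M(\lambda)+C\delta.
\]
Hence $M(\lambda)\le C_3\delta$. If $\delta$ is small, \eqref{eq:subadd} then gives $M(2\lambda)\le2C_3\delta\le\lambda_0$. We may thus start from $\lambda=2^{-i}\lambda_0$ with $i$ large, and double $\lambda$ until we reach $M(\lambda_0)\le C_3\delta$. By \eqref{eq:subadd} again, $M(1)\lesssim\delta$.

Since $|Q-Q|\lesssim|Q|$, it follows that
\[
\int_Q\int_Q|A_y\,\Delta\, A_{\tilde y}|\dd y\dd\tilde y=|Q|\int_{Q-Q}\omega(w)\dd w\lesssim\delta.
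\]
So some section $E_1=A_{\tilde y}$ satisfies $\int_Q|A_y\,\Delta\, E_1|\dd y\lesssim\delta$. By \eqref{eq:partI}, $|A\,\Delta\,(E_1\times Q)|\lesssim\delta$. As $Q$ is itself a product and $|A|\ge c_1$, this proves \eqref{eq:goal}.

\subsection{Part III: conclusion}
We return to the original map $T$, and deduce Proposition \ref{prop:split} from \eqref{eq:goal}. Fix $j$. Now let $Y=\bigoplus_{i\ne j}V_i$ and $H_Y=H(T)/H_j$, and regard $A$ and $S=A+TA$ as subsets of $V_j\times Y$. Normalize the measures so that $|E_i|=1$ for all $i$. Then $A'=A\cap\prod_iE_i$ satisfies $|A'|\ge1-C\delta$, while $|S|\le(1+C\delta)H(T)$. For $\tau,\sigma\in(0,1)$, define
\[
D_\tau=\{x\in V_j\colon|(A')^x|\ge\tau\}\subset E_j,\qquad W_\sigma=\{x\in V_j\colon|S^x|\ge\sigma H_Y\}.
\]
If $x,x'\in D_\tau$, then Proposition \ref{prop:product} in $Y$ shows that $|S^{x+Tx'}|\ge(2\tau-1)H_Y$. Thus, by \eqref{eq:BM},
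\[
\psi(\sigma):=|W_\sigma|/H_j-|D_{(1+\sigma)/2}|\ge0.
\]
Moreover,
\[
\int_0^1\psi\le\frac{|S|}{H(T)}-2\int_{1/2}^1|D_\tau|\dd\tau\le\frac{|S|}{H(T)}-(2|A'|-1)\lesssim\delta.
\]
Let $\sigma_0=|\det(T|_Y)|/(2H_Y)\in(0,1/2)$. On $(0,\sigma_0)$ we have $\psi\ge|W_{\sigma_0}|/H_j-1$, and therefore
\[
|W_{\sigma_0}|\le(1+C\delta)H_j.
\]

Set $Z_j=D_{1/2}\subset\pi_jA$. Then $1\ge|Z_j|\ge2|A'|-1\ge1-C\delta$. If $(x,y)$ is \emph{any} point of $A$ and $x'\in Z_j$, then $S^{x+Tx'}$ contains $y+T(A')^{x'}$, which has measure at least $\sigma_0H_Y$. Hence $\pi_jA+TZ_j\subset W_{\sigma_0}$, and
\[
|\pi_jA+TZ_j|\le(1+C\delta)H_j|Z_j|.
\]
Lastly, $\prod_j|Z_j|\le1\le(1+C\delta)|A|$. This completes the induction, and with it the proof of Theorem \ref{thm:main}. \qed

\section{Proof of Theorems \ref{thm:exponent} and \ref{thm:rotation}}

From now on $T$ is diagonalizable, and constants may depend on $T$ and on the exponent in question. Since $\alpha(A)\le1$, and $\alpha(A)=0$ when $\delta(A)=0$, we may assume in the upper bounds that $\delta=\delta(A)$ is small and positive. Let $\gamma\le1$. By Theorem \ref{thm:main}, to prove that $\gamma$ is admissible it suffices to find, for each $j$, a convex body $\tilde K_j\subset V_j$ such that
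\begin{equation}\label{eq:target}
U_j\tilde K_j\text{ is a translate of }\tilde K_j,\qquad|K_j\,\Delta\,\tilde K_j|\lesssim\delta^\gamma|K_j|.
\end{equation}
We fix $j$ and write $K=K_j$, $U=U_j$ and $n=n_j$.

\subsection{The upper bounds in Theorem \ref{thm:exponent}}\label{sec:upper}
If $n=1$ or $U$ is the identity, then $\tilde K_j=K$ satisfies \eqref{eq:target} with $\gamma=1$. This gives the upper bound in (i).

In general, translate $K$ so that its barycenter is the origin. Then $K\subset K-K\subset(n+1)K$. By \eqref{eq:main2} and Proposition \ref{prop:convex}(ii), $U$ has norm at most $2n$ with respect to $\|\cdot\|_K$. The projections onto the complex eigenspaces of $U$ are polynomials in $U$, with coefficients depending only on its eigenvalues. Hence all powers $U^k$, $k\in\Z$, have norm at most $C$. Let $\Gamma$ be the closure of the group of these powers. Averaging over $\Gamma$ the scalar product given by the John ellipsoid of $K-K$, we obtain a Euclidean structure in which $U$ is orthogonal and $K$ lies between the centered balls of radii $c$ and $C$. We use this structure and its Lebesgue measure.

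The vector $a$ in \eqref{eq:main2} is the barycenter of $UK+a$. This body meets $K$, so it lies in a centered ball of radius $C$. Comparing the two barycenters gives $|a|\lesssim\delta^{1/2}$, and thus $|K\,\Delta\, UK|\lesssim\delta^{1/2}$.

Let $g$ be the gauge function of $K$, restricted to the unit sphere. It takes values in $[c,C]$ and is $C$-Lipschitz. In polar coordinates, the symmetric difference of two bodies with such gauges has measure comparable to the $L^1$ distance of the gauges. Therefore
\begin{equation}\label{eq:gauge}
\|g-g\circ U\|_1\lesssim\delta^{1/2}.
\end{equation}
The average $\bar g$ of $g$ over $\Gamma$ is the gauge of a $U$-invariant convex body $\tilde K$, and $|K\,\Delta\,\tilde K|\lesssim\|g-\bar g\|_1$.

\vspace{2mm}
\noindent$\bullet$ \textbf{Case 1: the eigenvalues of $U$ are roots of unity.}
Then $U$ has some finite order $N$, and $\|g-\bar g\|_1\le N\|g-g\circ U\|_1$. So \eqref{eq:target} holds with $\gamma=1/2$.

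\vspace{2mm}
\noindent$\bullet$ \textbf{Case 2: the eigenvalues of $T$ are algebraic.}
We may assume $n\ge2$. The eigenvalues $\zeta_1,\dots,\zeta_n$ of $U$ are algebraic as well. By Baker's theory of linear forms in logarithms \cite{BW}, there is $\beta>0$ such that, for all integers $k_1,\dots,k_n$,
\[
\zeta_1^{k_1}\cdots\zeta_n^{k_n}=1\qquad\text{or}\qquad|\zeta_1^{k_1}\cdots\zeta_n^{k_n}-1|\ge(2+\max_i|k_i|)^{-\beta}.
\]
Composition with $U$ acts unitarily on the spherical harmonics of degree $l$, and its eigenvalues there are products of $l$ of the $\zeta_i$. The function $\bar g$ is the orthogonal projection of $g$ onto the eigenspace of the eigenvalue $1$. Since $g$ is $C$-Lipschitz, its component in degrees larger than $N$ has $L^2$ norm at most $C/N$. By \eqref{eq:gauge} and the boundedness of $g$, for every $N\ge1$,
\[
\|g-\bar g\|_2\lesssim N^\beta\|g-g\circ U\|_2+N^{-1}\lesssim N^\beta\delta^{1/4}+N^{-1}.
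\]
Optimizing in $N$ gives \eqref{eq:target} with $\gamma=1/(4\beta+4)$.

\subsection{The upper bound in Theorem \ref{thm:rotation}}
Assume $\mu<\infty$, and fix $\nu>\mu\ge2$. We prove \eqref{eq:target} with $\gamma=1/\nu$. By Case 1 above, we need only consider a rotation $U$ of the plane by an angle $2\pi\xi$, with $\mu(\xi)<\nu$. If $\langle x\rangle$ denotes the distance from $x$ to $\Z$, then
\begin{equation}\label{eq:dioph}
k\langle k\xi\rangle\ge c\,k^{2-\nu}\qquad\text{for all }k\ge1.
\end{equation}

Keep the Euclidean structure of Section \ref{sec:upper}. By Propositions \ref{prop:split} and \ref{prop:block}, there is a convex body $L\subset K$ with $|K\setminus L|\lesssim\delta$ and $|L+TL|\le(1+C\delta)H_j|L|$. Let $h_L(\vartheta)=\sum_{k\in\Z}a_ke^{ik\vartheta}$ be its support function. The area formula $|L|=\frac12\int_0^{2\pi}(h_L^2-(h_L')^2)$, applied also to $L+TL$, gives
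\begin{equation}\label{eq:fourier}
|L+TL|-H_j|L|=4\pi\rho_j\sum_{k\ge2}(k^2-1)(1-\cos2\pi k\xi)\,|a_k|^2.
\end{equation}
Since $h_L+h_L''$ is a non-negative measure, we also have $(k^2-1)|a_k|\le a_0\le C$. Thus
\begin{equation}\label{eq:coeff}
\sum_{k\ge2}k^2\langle k\xi\rangle^2|a_k|^2\lesssim\delta,\qquad|a_k|\lesssim k^{-2}\quad(k\ge2).
\end{equation}

Let $\tau=\delta^{(\nu-2)/(2\nu)}\le1/3$, and call $k\ge1$ \emph{resonant} if $k\langle k\xi\rangle<\tau$. By \eqref{eq:dioph}, every resonant integer is at least $k_0:=c\,\delta^{-1/(2\nu)}$. Suppose that $k,k'\in[N,2N)$ are resonant, and let $p,p'$ be the integers nearest to $k\xi,k'\xi$. Then
\[
|kp'-k'p|\le k\langle k'\xi\rangle+k'\langle k\xi\rangle<\tau\Big(\frac k{k'}+\frac{k'}k\Big)<1,
\]
so $p/k=p'/k'$. All resonant integers in $[N,2N)$ are therefore multiples of the reduced denominator of one fraction, and this denominator is itself resonant. Hence there are at most $2N/k_0$ of them. Summing over dyadic $N\ge k_0/2$, we see that the sum of $k^{-4}$ over all resonant $k$ is at most $Ck_0^{-4}$. By \eqref{eq:coeff},
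\[
\sum_{k\ge2}|a_k|^2\lesssim\delta\tau^{-2}+k_0^{-4}\lesssim\delta^{2/\nu}.
\]

Translate $K$ and $L$ so that $a_{\pm1}=0$, and let $D$ be the centered disc of radius $a_0$. The function $\phi=h_L-a_0$ satisfies $\|\phi\|_2\lesssim\delta^{1/\nu}$. The body $\co(L\cup D)$ has support function $a_0+\phi_+$, so the isoperimetric inequality gives
\[
|L\setminus D|\le\pi\Big(a_0+\frac1{2\pi}\int_0^{2\pi}\phi_+\Big)^2-\pi a_0^2\lesssim\|\phi\|_2.
\]
On the other hand, $\phi''\ge-C$. Therefore, for every $\lambda>0$ and almost every $\vartheta$,
\[
\frac{\phi(\vartheta)-\phi(\vartheta-\lambda)}\lambda-C\lambda\le\phi'(\vartheta)\le\frac{\phi(\vartheta+\lambda)-\phi(\vartheta)}\lambda+C\lambda.
\]
Taking $L^2$ norms and optimizing in $\lambda$, we get $\|\phi'\|_2^2\lesssim\|\phi\|_2$. By the area formula, $|D|-|L|\le\frac12\|\phi'\|_2^2$. We conclude that
\[
|K\,\Delta\, D|\le|K\setminus L|+2|L\setminus D|+|D|-|L|\lesssim\delta^{1/\nu},
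\]
which is \eqref{eq:target}.

\subsection{Examples showing optimality}\label{sec:examples}
Give each $V_j$ a Euclidean structure in which $U_j$ is orthogonal.

\vspace{2mm}
\noindent$\bullet$ \textbf{No exponent exceeds $1$.}
Let $A$ be an extremizer from which we remove an open ball of small radius $\eps$ around a fixed interior point. Then $\delta(A)\lesssim\eps^d$. A convex body either contains this ball, or misses an open half-space that meets it. In both cases it differs from $A$ by measure at least $c\eps^d$, so $\alpha(A)\gtrsim\eps^d$. This completes the proof of Theorem \ref{thm:exponent}(i), and shows that the rate in \eqref{eq:main1} is optimal.

\vspace{2mm}
The remaining examples have the form $A=P\times R$, where $P\subset V_j$ is a convex body and $R$ is the product of the unit balls of the other subspaces. Then $\delta(A)=|P+TP|/(H_j|P|)-1$. If an extremizer $P'\times R'$ satisfies $|A\,\Delta\,(P'\times R')|\le\eta|A|$ with $\eta\le1/2$, then $|P\setminus P'|\le\eta|P|$ and $|R'|\ge|R|/2$, whence $|P'\setminus P|\le2\eta|P|$. So it suffices to bound from below the distance from $P$ to the convex bodies $P'$ for which $U_jP'$ is a translate of $P'$.

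\vspace{2mm}
\noindent$\bullet$ \textbf{The exponent $1/2$.}
Suppose that $n_j\ge2$ and that $U=U_j$ is not the identity. Let $\phi$ be a smooth bump on the unit sphere, supported in a small cap around a point moved by $U$. Then $\phi-\phi\circ U^{-1}$ is non-zero but vanishes on an open set, so it is not the restriction of a linear function.

For small $|\eps|$, let $P_\eps$ be the convex body with support function $1+\eps\phi$. The deficit of $A_\eps=P_\eps\times R$ is a smooth non-negative function of $\eps$ that vanishes at $0$. Hence $\delta(A_\eps)\lesssim\eps^2$. For $|a|=O(\eps)$, the radial function of $UP_\eps+a$ at a unit vector $x$ is
\[
1+\eps\,\phi(U^{-1}x)+a\cdot x+O(\eps^2),
\]
while that of $P_\eps$ is $1+\eps\phi(x)+O(\eps^2)$. It follows that $|P_\eps\,\Delta\,(UP_\eps+a)|\gtrsim|\eps|$. The same bound holds when $|a|$ exceeds a large multiple of $|\eps|$, because both $P_\eps$ and $UP_\eps$ are within $O(\eps)$ of the unit ball. Thus the rate in \eqref{eq:main2} is optimal. By the triangle inequality, $|P_\eps\,\Delta\, P'|\gtrsim|\eps|$ for every $P'$ as above, so $\alpha(A_\eps)\gtrsim|\eps|$. This completes the proof of Theorem \ref{thm:exponent}.

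\vspace{2mm}
\noindent$\bullet$ \textbf{The exponent $1/\mu$.}
Let $U_j$ be a rotation by $2\pi\xi$ with $\mu(\xi)=\mu$, and let $1<\nu<\mu$. There are infinitely many $k$ with $\langle k\xi\rangle\le k^{1-\nu}$. For such $k$, the function $h(\vartheta)=1+k^{-2}\cos k\vartheta$ satisfies $h+h''>0$, so it is the support function of a convex body $P_k$. By \eqref{eq:fourier},
\[
\delta(P_k\times R)\lesssim k^{-2}\langle k\xi\rangle^2\le k^{-2\nu}.
\]

The bodies $P'$ are now exactly the discs. We claim that $|P_k\,\Delta\, P'|\gtrsim k^{-2}$ for every disc $P'$ and all large $k$. Otherwise there is a sequence of discs with $|P_k\,\Delta\, P'|=o(k^{-2})$. Since $|P_k|=\pi(1-\frac12k^{-2}+O(k^{-4}))$, their radii are $1-\frac14k^{-2}+o(k^{-2})$. Their centers are $O(k^{-2})$, because $P_k$ is within $k^{-2}$ of the unit disc. So the radial function of $P'$ is at least $1-\frac13k^{-2}$ on a half-circle of directions. The radial function of $P_k$ is at most $h$, which is at most $1-\frac12k^{-2}$ on a fraction $\frac13+o(1)$ of that half-circle. This forces $|P'\setminus P_k|\gtrsim k^{-2}$, a contradiction.

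Hence $\alpha(P_k\times R)\gtrsim k^{-2}$, and every admissible exponent is at most $1/\nu$. Letting $\nu\to\mu$ finishes the proof of Theorem \ref{thm:rotation}. \qed

\end{document}
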